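\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage{hyperref}

\DeclareMathOperator{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\Tilt}{\mathbf{Tilt}}
\DeclareMathOperator{\Mod}{\mathbf{Mod}}
\DeclareMathOperator{\FPdim}{\mathrm{FPdim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\qFL}{\mathbbm{q}\mathbb{FL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bJ}{\mathbf{J}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
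\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{MainTheorem}{Theorem}

\title{Mixed Higher Verlinde Categories\\ from Modules of Bounded Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of D\'ecoppet's structure theorem for the mixed higher Verlinde categories $\Ver^{\zeta}_{p^{(n)}}$. Extending a description of Newton in the symmetric case, we realize $\Ver^{\zeta}_{p^{(n)}}$ as a Serre quotient of the category of quantum $\mathfrak{sl}_2$-modules with weights below $p^{(n)}$, and we derive its rigidity from this description. The blocks, the Serre property and the symmetric center are then read off from modules of length at most three. Incompressibility follows from a descent on Frobenius-Perron dimensions. The proof treats the symmetric and the mixed case together, and it corrects the original statement in a few boundary cases.
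\end{abstract}

\tableofcontents

\section*{Introduction}

In characteristic $p>0$, the higher Verlinde categories $\Ver_{p^n}$ of \cite{BE,BEO,Cou} are the fundamental examples of incompressible symmetric tensor categories. They are built from tilting modules for $\mathrm{SL}_2$. Applied to quantum $\mathfrak{sl}_2$ at a root of unity $\zeta$, the same construction gives finite ribbon tensor categories $\Ver^{\zeta}_{p^{(n)}}$ \cite{STWZ}, which have since been used in four-dimensional topology \cite{DH}. D\'ecoppet \cite{Dec} determined their structure in a theorem with twelve parts. The purpose of this paper is to give a simpler proof of that theorem.

Following \cite{BEO}, the proof in \cite{Dec} stays among tilting modules, so the simple objects and the Frobenius-Lusztig functor have to be rebuilt inside the abelian envelope. It relies on the structure theory of $\Ver_{p^n}$, and on the fusion rules, quiver presentation and encircling formula of \cite{STWZ}. One case of the symmetric center is checked by computer, and incompressibility is referred to an adaptation of the proof in \cite{BEO}. The closest work to ours is by Newton \cite{New}. He extends the defining functor of $\Ver_{p^n}$ to all modules that become tilting after tensoring with a Steinberg module, obtains the Frobenius embedding and the tensor product theorem from this extension, and shows that $\Ver_{p^n}$ is a Serre quotient of a category of $\mathrm{SL}_2$-modules. We borrow these ideas. That paper starts from an existence theorem for abelian envelopes, and leaves the properties of the quantum analogues for further study.

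Our proof has three steps. Firstly, we establish the Serre quotient description directly, before knowing that the category is rigid. Rigidity and completeness then follow in a few lines, and no theory of abelian envelopes is needed. Secondly, Donkin's formula writes each indecomposable projective object as the product of a module of length at most three with a Frobenius-Lusztig twist. Questions about blocks, subcategories and fullness of functors reduce to these $\ell$ small modules. Thirdly, an elementary estimate on Frobenius-Perron dimensions reduces incompressibility to the fact that Dynkin diagrams of types $D$ and $E$ have even Coxeter number. The inputs are the standard representation theory of quantum $\mathfrak{sl}_2$, listed in section \ref{sub:modules}, and general facts about tensor categories. No property of $\Ver_{p^n}$ is assumed.

\subsection*{Results}

Fix an algebraically closed field $\kk$ of characteristic $p>0$, a root of unity $\zeta\in\kk$ of order $N$, and a square root $\zeta^{1/2}$. Let $\ell$ be the order of $\zeta^2$ if $\zeta\neq\pm1$, and let $\ell=p$ otherwise. Put $p^{(0)}=1$ and $p^{(n)}=\ell p^{n-1}$. Throughout, $n\geq1$ and
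$$m=p^{(n)},\qquad m'=p^{(n-1)},\qquad \sigma=\zeta^{\ell^2}=(-1)^{\ell+N},\qquad \sigma^{1/2}=(\zeta^{1/2})^{\ell^2}.$$
We abbreviate $\Ver^{\zeta}_{p^{(n)}}$, with the ribbon structure given by $\zeta^{1/2}$, to $\cV$, and its even part to $\cV^+$. The polynomials $Q_k$ are defined by $Q_k(t+t^{-1})=(t^k-t^{-k})/(t-t^{-1})$.

\begin{MainTheorem}
The canonical functor $\Tilt^{\zeta}/\bJ_m\to\cV$ is fully faithful, and the following statements hold.
\begin{enumerate}
\item Each of $\cV$ and $\cV^+$ is semisimple if and only if $n=1$.
\item If $p>2$ and $m>2$, then $\cV$ has exactly one non-trivial invertible object. If moreover $\ell$ is odd, then $\cV\simeq\cV^+\boxtimes\mathrm{Vec}^{\sigma}(\mathbb{Z}/2)$ as spherical categories.
\item There is a ring isomorphism $Gr(\cV)\cong\mathbb{Z}[x]/(Q_m/Q_{m'})$, and $\FPdim$ maps this ring onto $\mathbb{Z}[2\cos(\pi/m)]$.
\item We have $\FPdim(\cV)=m/(2\sin^2(\pi/m))$.
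\item If $m$ is odd, the tensor category $\cV^+$ is incompressible. The braided category $\cV$ is incompressible, except when $m$ is odd and $\sigma^{1/2}=-1$. For $p>2$, the braided category $\cV^+$ is incompressible if $\ell\not\equiv2\bmod4$. For $p=2$, it is incompressible, except when $n=2$ and $\zeta\neq1$.
\item The ribbon category $\cV$ lifts to characteristic zero. The generic fiber is the semisimplified category of tilting modules at a root of unity $\xi$ such that $\xi^2$ has order $m$. For $p>2$ and $\zeta\neq\pm1$, one can take $\xi$ of order $Np^{n-1}$.
\item For $n\geq2$, there is a ribbon embedding $\qFL:\Ver^{\sigma^{1/2}}_{p^{n-1}}\hookrightarrow\cV$.
\item The simple objects of $\cV$ are indexed by $0\leq a<m-m'$. For $n\geq 2$ and $a=j+\ell b$ with $0\leq j<\ell$, they factor as $\mathrm{L}_{\zeta}(a)=\bT_j\otimes\qFL(\mathrm{L}_{\sigma}(b))$, where $\bT_j=\mathrm{L}_{\zeta}(j)$ is the image of the tilting module of highest weight $j$. For $n=1$, they are $\bT_0,\dots,\bT_{\ell-2}$.
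\item There are $(n-1)(p-1)+(\ell-1)$ blocks. For $n\geq2$, there are $\ell-1$ of size $p^{n-2}(p-1)$, and $p-1$ for each entry in the list of sizes $1,\,p-1,\,\dots,\,p^{n-3}(p-1)$. Blocks of equal size are equivalent, for varying $n$ and $\zeta$, provided that $p>2$ or the size exceeds $1$.
\item For $\zeta\neq\pm1$ and $n\geq2$, the Grothendieck ring of the stable category of $\cV$ is the product of $\mathbb{F}_p[z]/Q_{\ell}(z)^{p^{n-2}}$ with $\mathbb{F}_p[z,g]/(z^{(p^{n-2}-1)/2},g^2-1)$ if $p>2$, and with $\mathbb{F}_2[z]/z^{2^{n-2}-1}$ if $p=2$.
\item If $\ell>2$, $n\geq2$ and $(p,n)\neq(2,2)$, the image of $\qFL$ is a Serre subcategory.
\item For $\zeta\neq\pm1$ and $n\geq2$, the symmetric center of $\cV$ is $\Ver^{\sigma^{1/2}}_{p^{n-1}}$ if $N$ is odd, and $\Ver^{\sigma^{1/2},+}_{p^{n-1}}$ if $N$ is even.
\end{enumerate}
\end{MainTheorem}

\noindent This differs from the statement in the July 2024 version of \cite{Dec} in five places, and each change is forced.
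\begin{itemize}
\item In (2), we exclude $m=2$, where $\cV=\mathrm{Vec}$.
\item In (4), the square is missing from the introduction of \cite{Dec}, though not from its body.
\item In (5), the two exceptions are new. Theorem \ref{thm:braided} shows that the categories are compressible in those cases.
\item In (6), the order $Np^{n-1}$ is stated there without restriction. As flat deformations preserve $\FPdim$ \cite[Proposition 2.60]{BEO}, part (4) forces $\xi^2$ to have order $m$.
\item In (7), the value given there is $\sigma^{1/2}=\zeta^{(\ell-2)\ell/2}$, which is the negative of ours when $N$ is even. We use the same skein relation, and proposition \ref{prop:G} shows that only our sign is possible.
\end{itemize}

\section{Preliminaries}

\subsection{Tensor Categories}\label{sub:tensor}

Our terminology is that of \cite{EGNO}. Tensor functors are exact, hence faithful. Let $\Phi$ be a tensor functor out of a finite tensor category. The subquotients of the objects $\Phi(X)$ form a finite tensor category, and $\Phi$ preserves Frobenius-Perron dimensions. If $\Phi$ is full, its image is closed under subquotients \cite[Sections 4.5 and 6.3]{EGNO}. A finite (braided) tensor category is \emph{incompressible} if all (braided) tensor functors out of it are full. We will use once that a tensor subcategory of a finite incompressible symmetric tensor category is incompressible as a symmetric tensor category \cite{CEO}. We write $\beta$ for braidings and $\theta$ for twists. An object $X$ \emph{centralizes} $Y$ if the double braiding $\beta^2_{X,Y}$ is the identity.

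Let $P$ be a projective object of a finite abelian category. The functor $\Hom(P,-)$ to $\End(P)$-modules is the Serre quotient by the objects that it kills \cite{Gab}. It is therefore exact and essentially surjective, it is surjective on subobjects, and it matches the surviving simple objects bijectively with the simple modules. It is bijective on $\Hom(M,M')$ whenever it kills no simple quotient of $M$ and no simple subobject of $M'$.

The next lemma is a form of Day convolution \cite{Day}; compare \cite[Section 2]{BEO}. Let $R$ be a field or a complete discrete valuation ring, and let $\cT$ be an additive $R$-linear ribbon category with finitely generated $\Hom$-modules. Let $\cP\subset\cT$ be a thick ideal consisting of the summands of the finite direct sums of copies of one object. Write $\mathrm{mod}(\cP)$ for the category of finitely presented contravariant $R$-linear functors on $\cP$, and set $F(M)=\Hom(-,M)|_{\cP}$. Then $F$ identifies $\cP$ with the projective objects of $\mathrm{mod}(\cP)$.

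\begin{Lemma}\label{lem:Day}
The tensor product, braiding and twist of $\cP$ extend uniquely to $\mathrm{mod}(\cP)$, with $\otimes$ right exact in each variable. The result is a monoidal category, and $F:\cT\to\mathrm{mod}(\cP)$ is a braided monoidal functor preserving twists. Moreover, $(X\otimes F(M))(P)\cong X(P\otimes M^*)$ naturally.
\end{Lemma}

\begin{proof}
Functors and natural transformations on $\cP$ extend uniquely by right exactness, and identities between them persist. Tensoring morphisms gives a map $\mu:F(M)\otimes F(M')\to F(M\otimes M')$, compatible with associators and braidings.

Choose complexes $P_1\to P_0\to M$ and $P_1'\to P_0'\to M'$, with $P_i,P_i'\in\cP$, that $F$ turns into presentations. Since $\Hom(P,-\otimes Y)=\Hom(P\otimes Y^*,-)$ and $\cP$ is an ideal, they keep this property after tensoring with any object $Y$, on either side. Hence $F(M\otimes M')$ is the cokernel of $F(M\otimes P'_1)\to F(M\otimes P'_0)$, and $F(M\otimes P'_i)$ is the cokernel of $P_1\otimes P'_i\to P_0\otimes P'_i$. So $\mu$ is invertible. In particular, $F(\one)$ is a unit for projective objects, and thus for all objects. The two sides of the last formula are right exact in $X$ and agree for $X\in\cP$.
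\end{proof}

We also need a reduction used in \cite{Dec}, which goes back to \cite[Corollary 3.26]{DMNO}.

\begin{Lemma}\label{lem:center}
A braided tensor functor $\Phi$ out of a finite braided tensor category is full if its restriction to the symmetric center is full.
\end{Lemma}

\begin{proof}
The left exact functor $X\mapsto\Hom(\Phi X,\one)$ is represented by an object $A$, with universal morphism $\epsilon:\Phi A\to\one$. By rigidity, $g\mapsto(\epsilon\otimes1)\circ\Phi(g)$ is a bijection $\Hom(X,A\otimes Y)\to\Hom(\Phi X,\Phi Y)$. By naturality of the braiding, $\beta^2_{A,Y}$ and the identity have the same image under this bijection. Thus $A$ lies in the symmetric center. By hypothesis $\epsilon$ is then in the image of $\Phi$, and so is every morphism $(\epsilon\otimes1)\circ\Phi(g)$.
\end{proof}

\subsection{Modules for \texorpdfstring{$\mathrm{SL}_2$}{SL2} in the Mixed Case}\label{sub:modules}

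Let $\Mod^{\zeta}$ be the category of finite dimensional weight modules over Lusztig's divided power form of quantum $\mathfrak{sl}_2$ at $\zeta$, with generators $e^{(r)}$ and $f^{(r)}$. We use this definition also for $\zeta=\pm1$, so that $\Mod^{1}$ is the category of $\mathrm{SL}_2$-modules. The pivot acts by $(-\zeta)^{\lambda}$ in weight $\lambda$. The braiding is composed of the flip, the scalar $\zeta^{\lambda\mu/2}$ in weight $(\lambda,\mu)$, and an operator $\sum_r c_r\,e^{(r)}\otimes f^{(r)}$, where $c_0=1$ and $c_r$ is a unit multiple of $(\zeta-\zeta^{-1})^r[r]_{\zeta}!$. On the square of the two-dimensional module $V$, it equals $\zeta^{1/2}Id+\zeta^{-1/2}\mathrm{coev}\circ\mathrm{ev}$.

We will use the following standard facts. See \cite[Part II]{Jan} for $\zeta=1$, \cite[Chapter 35]{Lus} for the Frobenius map, and \cite{AK,And,STWZ} and \cite[Chapter 3]{Don} for the mixed case. The last reference allows roots of unity of any order.

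\begin{itemize}
\item[(M1)] $\Mod^{\zeta}$ is a highest weight category, with simple, Weyl, dual Weyl and indecomposable tilting modules $L(a)$, $\Delta(a)$, $\nabla(a)$, $T(a)$ for $a\geq0$. The modules $L(a)$ and $T(a)$ are self-dual. The module $\Delta(a)$ has character $Q_{a+1}(x)$, where $x=t+t^{-1}$, dimension $(-1)^a[a+1]_{\zeta}$, and twist $(-1)^a\zeta^{a(a+2)/2}$. For $a<\ell$, the four modules coincide.

\item[(M2)] Extensions between tilting modules split. The tilting modules form a ribbon category $\Tilt^{\zeta}$, the Cauchy completion of the Temperley-Lieb category on $V=T(1)$. The sums of modules $T(i)$ with $i\geq p^{(k)}-1$ form a thick ideal $\bJ_{p^{(k)}}$, generated by $T(p^{(k)}-1)$.

\item[(M3)] The Frobenius-Lusztig twist $(-)^{[q]}:\Mod^{\sigma}\to\Mod^{\zeta}$ is an exact, fully faithful monoidal functor that multiplies weights by $\ell$. Its image is closed under subquotients and is killed by $e$ and $f$. For $0\leq j<\ell$, put $P_j=T(2\ell-2-j)$. The formulas of Steinberg and Donkin read
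$$L(j+\ell b)=L(j)\otimes L(b)^{[q]},\qquad T(2\ell-2-j+\ell b)=P_j\otimes T(b)^{[q]}.$$

\item[(M4)] We have $P_{\ell-1}=L(\ell-1)$. For $j\leq\ell-2$, put $j'=\ell-2-j$. Then $P_j$ is uniserial, with factors $L(j)$, $L(j')\otimes V^{[q]}$, $L(j)$. Further, $V\otimes T(j)=T(j-1)\oplus T(j+1)$ for $1\leq j\leq\ell-2$, and $V\otimes T(\ell-1)=P_{\ell-2}$.

\item[(M5)] Over the Frobenius kernel, $P_j$ is the projective cover of $L(j)$. Precisely, define $H_j:\Mod^{\zeta}\to\Mod^{\sigma}$ by
$$\Hom(P_j\otimes Y^{[q]},M)=\Hom(Y,H_j(M)).$$
Then $H_j$ is exact, and $H_j(L(i)\otimes Z^{[q]})=\delta_{ij}Z$ for $0\leq i<\ell$.
\end{itemize}

\noindent By rigidity, $H_j(M\otimes Z^{[q]})=H_j(M)\otimes Z$. By (M3) and induction, $T(p^{(k)}-1)$ is simple with character $Q_{p^{(k)}}$. Our inductions pass from the pair $(\sigma,n-1)$, for which $\ell=p$, to the pair $(\zeta,n)$.

\section{Properties of Tilting Modules in the Mixed Case}

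\subsection{Modules of Bounded Weight}

Let $\cA\subset\Mod^{\zeta}$ be the finite abelian category of modules whose weights are all less than $m$, and put $S=T(m'-1)$. For $\zeta=1$, the first half of the next result is essentially \cite[Lemma 4.3.4]{Cou}.

\begin{Proposition}\label{prop:bounded}
The module $M\otimes S$ is tilting for every $M\in\cA$. The modules $T(i)$ with $m'-1\leq i\leq m-2$ are, in some order, the projective covers in $\cA$ of the modules $L(a)$ with $a<m-m'$.
\end{Proposition}

\begin{proof}
For $n=1$, the category $\cA$ is semisimple and consists of tilting modules, so both claims hold. Let $n\geq2$. The simple objects of $\cA$ are the $L(j+\ell b)$ with $j<\ell$ and $b<p^{n-1}$, and
$$L(j+\ell b)\otimes S\cong\big(L(j)\otimes T(\ell-1)\big)\otimes\big(L(b)\otimes T(p^{n-2}-1)\big)^{[q]}.$$
The first factor lies in $\bJ_{\ell}$ and has weights at most $2\ell-2$, so it is a sum of modules $P_i$. The second is the twist of a tilting module, by induction. The product is tilting by Donkin's formula, and the first claim follows by taking extensions.

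The $T(i)$ in the second claim are the modules $P_j\otimes T(r)^{[q]}$ with $j<\ell$ and $p^{n-2}-1\leq r\leq p^{n-1}-2$. By (M5), the exact functor $H_j$ sends $\cA$ to modules with weights less than $p^{n-1}$. Hence $\Hom(T(i),-)=\Hom(T(r),H_j(-))$ is exact on $\cA$, by induction. Also by (M5), the top of $T(i)$ is $L(j+\ell b)$, where $L(b)$ is the top of $T(r)$. By induction, $b$ runs once through $0\leq b<p^{n-1}-p^{n-2}$.
\end{proof}

\subsection{Morphisms between the Modules \texorpdfstring{$P_j$}{Pj}}

The following is an equivariant form of the classical description of the blocks of the small quantum group by the exterior algebra of $V$.

\begin{Lemma}\label{lem:morphisms}
We have $H_i(P_{\ell-1})=\delta_{i,\ell-1}\one$. For $j\leq\ell-2$, we have
$$H_i(P_j)=\delta_{ij}(\one\oplus\one)\oplus\delta_{ij'}V.$$
The summands correspond to the identity, to an endomorphism $x_j$ with image the socle of $P_j$, and to a morphism $\alpha_j:P_{j'}\otimes V^{[q]}\to P_j$ with image the radical of $P_j$. The $x_j$ can be scaled so that
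$$x_j^2=0,\qquad x_j\circ\alpha_j=0=\alpha_j\circ(x_{j'}\otimes1),\qquad\alpha_j\circ(\alpha_{j'}\otimes1)=x_j\otimes\mathrm{ev}^{[q]}.$$
\end{Lemma}

\begin{proof}
The formulas for $H_i(P_j)$ follow from (M4) and (M5), as modules with weights at most $1$ are semisimple. By (M5), the module $P_{j'}\otimes V^{[q]}$ has simple top $L(j')\otimes V^{[q]}$. Since $P_j$ is uniserial, the image of $\alpha_j$ is therefore its radical.

The map $x_j$ kills this radical. The image of $x_{j'}\otimes1$ is simple and differs from the socle of $P_j$, so $\alpha_j$ kills it. Finally, the image of $\alpha_{j'}\otimes1$ is the radical of $P_{j'}\otimes V^{[q]}$, which $\alpha_j$ maps onto the socle $L(j)$ of $P_j$. The last composite thus corresponds to a non-zero map $V\otimes V\to H_j(L(j))=\one$, which is a multiple of $\mathrm{ev}$.
\end{proof}

\subsection{Braiding with Twisted Modules}

Write $|M|\in\mathbb{Z}/2$ for the parity of the weights of $M$, when this is constant. Note that $\zeta^{\ell}=1$ if $N$ is odd, and $\zeta^{\ell}=-1$ if $N$ is even.

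\begin{Lemma}\label{lem:twist}
The functor $(-)^{[q]}$ is ribbon when $\Mod^{\sigma}$ is braided using $\sigma^{1/2}$. The double braiding of $Y^{[q]}$ and $M$ is the scalar $\zeta^{\ell|Y||M|}$.
\end{Lemma}

\begin{proof}
The coefficient $c_r$ vanishes for $r\geq\ell$, and $e^{(r)}$ and $f^{(r)}$ kill twisted modules for $0<r<\ell$. So if one factor is twisted, the braiding is the flip times $\zeta^{\lambda\mu/2}$. In $\Mod^{\sigma}$, we have $c_r=0$ for all $r>0$. It remains to note that $\zeta^{(\ell y)(\ell z)/2}=(\sigma^{1/2})^{yz}$ and $(-\zeta)^{\ell}=-\sigma$.
\end{proof}

\section{Mixed Higher Verlinde Categories}

Let $\cP=\bJ_{m'}/\bJ_m$. The category $\cV$ of \cite{STWZ,Dec} is $\mathrm{mod}(\cP)$, equipped with a right exact tensor product that extends the one of $\cP$. This structure is therefore the one in lemma \ref{lem:Day}, which we take as the definition.

\subsection{Completeness}

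As in \cite{New}, let $\overline{\cT}$ be the category of modules $M$ such that $M\otimes S$ is tilting. It is closed under duals, and contains both $\Tilt^{\zeta}$ and $\cA$. Let $M\in\overline{\cT}$ and $T\in\bJ_{m'}$. Then $M\otimes T$ is tilting, because $S$ generates $\bJ_{m'}$. Being a summand of $(M\otimes T)\otimes T^*\otimes T$, it lies in the ideal of $\Tilt^{\zeta}$ generated by $T$. It follows that $\overline{\cT}$ is a ribbon category in which $\bJ_{m'}$ and $\bJ_m$ are thick ideals. Applying lemma \ref{lem:Day} to $\overline{\cT}/\bJ_m$, we obtain a braided monoidal functor
$$F:\overline{\cT}\to\cV$$
that preserves twists and extends the canonical functor on $\Tilt^{\zeta}$.

\begin{Theorem}\label{thm:quotient}
The functor $F$ identifies $\cV$ with the Serre quotient of $\cA$ by the modules $L(a)$ with $m-m'\leq a<m$. The category $\cV$ is a finite ribbon tensor category, and $F:\Tilt^{\zeta}/\bJ_m\to\cV$ is fully faithful.
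\end{Theorem}

\begin{proof}
Let $P$ be the sum of the $T(i)$ with $m'-1\leq i\leq m-2$. There is a natural surjection
$$\Hom(P,M)\twoheadrightarrow F(M)(P)=\Hom_{\overline{\cT}/\bJ_m}(\one,M\otimes P^*).$$
Both sides are exact in $M\in\cA$. For the left side, this is proposition \ref{prop:bounded}. For the right side, tensoring with $P^*$ turns short exact sequences in $\cA$ into sequences of tilting modules, and these split.

Take $M=L(a)$. The left side is zero if $a\geq m-m'$. Otherwise it is one-dimensional, and the right side is non-zero, because $F(L(a))\otimes F(S)$ has the non-zero summand $F(T(a+m'-1))$. So the surjection is bijective on all of $\cA$. Thus $F|_{\cA}=\Hom(P,-)$, which is the stated Serre quotient.

In particular, the unit $F(L(0))$ is simple, and $F$ is essentially surjective. As $\overline{\cT}$ is rigid and ribbon, so is $\cV$.

It remains to see that $F$ is fully faithful on the $T(i)$ with $i\leq m-2$. By section \ref{sub:tensor}, it suffices that $F$ kill nothing in their tops and socles. For $i\geq m'-1$, this follows from proposition \ref{prop:bounded} and self-duality. For $i<m'-1$, no composition factor is killed, since $m'\leq m-m'$.
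\end{proof}

By \cite[Theorem 2.42]{BEO}, it follows that $\cV$ is the abelian envelope of $\Tilt^{\zeta}/\bJ_m$. We will not need this.

\subsection{Basic Properties}\label{sub:basic}

The simple objects of $\cV$ are the $\mathrm{L}_{\zeta}(a):=F(L(a))$ with $a<m-m'$. Parity of weights gives a $\mathbb{Z}/2$-grading on $\cV$, with even part $\cV^+$. We put $\bT_j=F(T(j))$ for $0\leq j<\ell$, and $\bV=\bT_1$. These objects are simple, except that $\bT_{\ell-1}=0$ when $n=1$.

For $n\geq2$, we also put $\bU=F(V^{[q]})$ and $\bP_j=F(P_j)$. The object $\bU$ is simple, unless $m=2\ell$, that is $(p,n)=(2,2)$, in which case it is zero. For $j\leq\ell-2$, the object $\bP_j$ is uniserial with factors $\bT_j$, $\bT_{j'}\otimes\bU$, $\bT_j$, the middle one being omitted if it is zero. In particular, $\bP_0\in\cV^+$ is not semisimple. As $\cA$ is semisimple for $n=1$, this proves (1).

Suppose that $\ell>2$, so that $\bV\otimes\bV=\one\oplus\bT_2$. Let $1\leq j\leq\ell-1$ if $n\geq2$, and $1\leq j\leq\ell-3$ if $n=1$. By (M4), the space $\End(\bT_j\otimes\bV)=\Hom(\bT_j,\bT_j\otimes\bV\otimes\bV)$ is two-dimensional. Hence
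\begin{equation}\label{eq:T2}
\Hom(\bT_j,\bT_j\otimes\bT_2)\neq0.
\end{equation}

\begin{Proposition}\label{prop:Gr}
The assignment $x\mapsto[\bV]$ induces $\mathbb{Z}[x]/(Q_m/Q_{m'})\cong Gr(\cV)$. It sends the character of $M\in\cA$ to $[F(M)]$. Moreover, $\FPdim(\bV)=2\cos(\pi/m)$.
\end{Proposition}

\begin{proof}
The classes of the $V^{\otimes r}$ with $r<m$ span $Gr(\cA)$, and $F$ is exact and monoidal. This gives the second claim. The character of $L(a)$ is monic of degree $a$ in $x$. So the powers $[\bV]^r$ with $r<m-m'$ form a basis of $Gr(\cV)$, and the kernel of $\mathbb{Z}[x]\to Gr(\cV)$ is generated by the character of $L(m-m')$. This character is $Q_m/Q_{m'}$, as $L(m-m')\otimes S=L(m-1)$ by Steinberg's formula. Its largest root is $2\cos(\pi/m)$.
\end{proof}

This proves (3).

\subsection{Lift to Characteristic Zero}

Multiply the Teichm\"uller lift of $\zeta^{1/2}$ by a root of unity of $p$-power order, so as to obtain $\xi^{1/2}$ with $\xi^2$ of order $m$. If $p>2$ and $\zeta\neq\pm1$, then $\xi$ has order $Np^{n-1}$. Let $R$ be the complete discrete valuation ring $W(\kk)[\xi^{1/2}]$, with fraction field $\mathbb{K}$. The semisimplification $\cV_{\mathbb{K}}$ of $\Tilt^{\xi}(\mathbb{K})$ has the simple objects $\Delta(0),\dots,\Delta(m-2)$, and $\Delta(m-1)$ vanishes in it \cite[Section 3.3]{BK}.

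A flat deformation of $\cV$ is a monoidal category that reduces to $\cV$, is equivalent to the category of finite modules over a finite free $R$-algebra, and has duals for all $R$-free objects \cite[Section 2.11]{BEO}. Part (6) is the next statement.

\begin{Proposition}
The ribbon category $\cV$ has a flat deformation over $R$ with generic fiber $\cV_{\mathbb{K}}$.
\end{Proposition}

\begin{proof}
Lifting idempotents, we lift each $T(i)$ to an object $T_R(i)$, with the same character, in the Cauchy completion of the Temperley-Lieb category over $R$. Let $\cT_R$ be the quotient of this category by the morphisms that vanish in $\cV_{\mathbb{K}}$. Over $\mathbb{K}$, the object $T_R(m-1)$ becomes $\Delta(m-1)$. So it vanishes in $\cT_R$, and hence so does $T_R(i)$ for all $i\geq m-1$. For $i\leq m-2$, the object $T_R(i)$ becomes a sum of modules $\Delta(a)$ with $a\leq m-2$, so no morphism between these objects is lost. By the proof of theorem \ref{thm:quotient}, the same is true of the quotient $\Tilt^{\zeta}/\bJ_m$. Thus $\cT_R$ has free $\Hom$-modules and reduces to $\Tilt^{\zeta}/\bJ_m$.

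Let $\cP_R$ be the ideal of $\cT_R$ lifting $\cP$, and apply lemma \ref{lem:Day} to get $\cV_R=\mathrm{mod}(\cP_R)$. The special fiber is $\cV$. The generic fiber is $\cV_{\mathbb{K}}$, because a fusion category has no proper non-zero thick ideal.

Let $X\in\cV_R$ be $R$-free, and let $P\in\cP_R$. By the last formula of lemma \ref{lem:Day}, the object $P\otimes X$ is $R$-free. Its reduction is projective in $\cV$, so it is projective. Therefore, the internal Hom $[X,Y]:P\mapsto\Hom(P\otimes X,Y)$ is exact in $Y$. The canonical map $Y\otimes[X,\one]\to[X,Y]$ is invertible for dualizable $Y$, in particular for projective $Y$. By right exactness, it is invertible for $Y=X$, so $X$ has a dual. Compatibility of this dual with the twist can be checked over $\mathbb{K}$.
\end{proof}

\subsection{Frobenius-Perron Dimension}

Write $d$ for the Frobenius-Perron dimension of objects. By proposition \ref{prop:Gr}, both $F(\Delta(i))$ and $F(\nabla(i))$ have dimension $\sin((i+1)\pi/m)/\sin(\pi/m)$ for $i<m$. The projective cover $P(a)\in\cA$ of $L(a)$, for $a<m-m'$, is tilting with weights at most $m-2$. The multiplicity of $\Delta(i)$ in it is $\dim\Hom(P(a),\nabla(i))=[\nabla(i):L(a)]$. This gives (4):
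$$\FPdim(\cV)=\sum_{a}d(\mathrm{L}_{\zeta}(a))\,d(FP(a))=\sum_{i=0}^{m-2}d(F\nabla(i))\,d(F\Delta(i))=\frac{m}{2\sin^2(\pi/m)}.$$

\subsection{The Quantum Frobenius-Lusztig Functor}

\begin{Theorem}\label{thm:qFL}
For $n\geq2$, there is a ribbon embedding $\qFL:\Ver^{\sigma^{1/2}}_{p^{n-1}}\to\cV$ such that $\qFL(F(M))=F(M^{[q]})$ for all $M$ with weights less than $p^{n-1}$.
\end{Theorem}

\begin{proof}
The twist sends such modules into $\cA$, and $L(b)$ is killed by $F$ exactly when $L(b)^{[q]}=L(\ell b)$ is. So it descends to an exact functor $\qFL$ between the Serre quotients. It preserves tops and socles of modules, so $\qFL$ is fully faithful on projective objects, by section \ref{sub:tensor}. Projective objects are injective, and $\qFL$ is exact, so it is fully faithful.

As $V^{[q]}\in\cA$, lemma \ref{lem:twist} shows that $M\mapsto F(M^{[q]})$ is a ribbon functor on $\Tilt^{\sigma}$. It kills the simple module $T(p^{n-1}-1)$, so it factors through $\Tilt^{\sigma}/\bJ_{p^{n-1}}$. The latter is a full monoidal subcategory of $\Ver^{\sigma}_{p^{n-1}}$ containing the projective objects, and on it the functor agrees with $\qFL$. The ribbon structure extends to $\qFL$ by right exactness.
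\end{proof}

This proves (7). We write $\cE$ for the image of $\qFL$, and $\cE^+$ for the image of the even part. The parity $|Y|$ of $Y\in\cE$ will mean its parity in $\Ver^{\sigma}_{p^{n-1}}$. By lemma \ref{lem:twist}, for homogeneous $Y\in\cE$ and $X\in\cV$,
\begin{equation}\label{eq:double}
\beta^2_{Y,X}=\zeta^{\ell|Y||X|}.
\end{equation}

\subsection{The Tensor Product Theorem}

Applying $F$ to (M3) gives the following, and with it (8).

\begin{Corollary}\label{cor:Steinberg}
Let $n\geq2$. Then $\mathrm{L}_{\zeta}(j+\ell b)=\bT_j\otimes\qFL(\mathrm{L}_{\sigma}(b))$ for $0\leq j<\ell$ and $0\leq b<p^{n-1}-p^{n-2}$. Every indecomposable projective object of $\cV$ has the form $\bP_j\otimes Z$ with $Z\in\cE$.
\end{Corollary}

Our labels agree with those of \cite{BEO}. Indeed, the embedding used there also sends $\bV$ to the middle composition factor of $F(T(p))$, so it induces the same map of Grothendieck rings.

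\begin{Proposition}\label{prop:G}
Suppose that $m>2$, and that $p>2$ or $n=1$. Then $\cV$ has exactly one non-trivial invertible object $G$. It has the parity of $m$, and
$$\dim(G)=\sigma,\qquad\beta_{G,G}=-\sigma^{1/2},\qquad\beta^2_{G,\bV}=\zeta^{\ell}.$$
If $m$ is odd, then $\cV\simeq\cV^+\boxtimes\langle G\rangle$ as ribbon categories.
\end{Proposition}

\begin{proof}
We have $d(\bT_j)=1$ only for $j=0$ and $j=m-2$. For $n=1$, this gives $G=\bT_{\ell-2}$ and $G\otimes\bV=\bT_{\ell-3}$. By (M1), $\dim(G)=\sigma$ and $\theta_G=-\sigma\sigma^{1/2}$. The other two formulas follow from $\beta_{G,G}=\theta_G\dim(G)$ and $\beta^2_{G,\bV}=\theta_{\bT_{\ell-3}}/(\theta_G\theta_{\bV})$.

For $n\geq2$, corollary \ref{cor:Steinberg} shows that all invertible objects lie in $\cE$. We conclude by induction, using $(\sigma^{1/2})^{p^2}=\sigma^{1/2}$ and \eqref{eq:double}.

In all cases, $G$ centralizes $\bV\otimes\bV$, hence $\cV^+$. So the tensor product is a ribbon functor $\cV^+\boxtimes\langle G\rangle\to\cV$, which is an equivalence when $G$ is odd.
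\end{proof}

The category $\langle G\rangle$ of sums of $\one$ and $G$ is $\mathrm{Vec}^{\sigma}(\mathbb{Z}/2)$, so this proves (2). A braided embedding must preserve $G$ and the scalar $\beta_{G,G}$, which forces the value of $\sigma^{1/2}$ in (7).

\subsection{The Blocks}

\begin{Proposition}\label{prop:blocks}
For $n\geq2$, the abelian category $\cV$ is the direct sum of a copy of $\Ver^{1}_{p^{n-1}}$ and of $\ell-1$ copies of a block of size $p^{n-2}(p-1)$ that depends only on $\kk$ and $n$.
\end{Proposition}

\begin{proof}
Multiplying $f$ by $(-1)^{\lambda+1}$ in weight $\lambda$ identifies $\Mod^{\zeta}$ with $\Mod^{-\zeta}$ as abelian categories, and preserves weights. By theorem \ref{thm:quotient}, we may thus assume that $N$ is odd, so that $\sigma=1$.

Let $\cP'$ be the category of sums of $\mathrm{SL}_2$-modules $T(r)$ with $p^{n-2}-1\leq r\leq p^{n-1}-2$. The projective objects of $\cV$ form the full subcategory of $\Mod^{\zeta}$ on the sums of modules $P_j\otimes Z^{[q]}$ with $Z\in\cP'$, and
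$$\Hom(P_i\otimes Y^{[q]},P_j\otimes Z^{[q]})=\Hom(Y,H_i(P_j)\otimes Z).$$
We now apply lemma \ref{lem:morphisms}. The objects with $j=\ell-1$ split off as a copy of $\cP'$. The rest splits into $\ell-1$ orthogonal pieces, indexed by $j\leq\ell-2$. The $j$-th piece consists of the $P_j\otimes Z^{[q]}$ with $Z$ even and the $P_{j'}\otimes Z^{[q]}$ with $Z$ odd.

In each piece, the objects are indexed by those of $\cP'$, and the morphisms from $Y$ to $Z$ are $\Hom(Y,(\one\oplus V\oplus\one)\otimes Z)$. Composition is given by the relations of the lemma, which involve neither $j$ nor $\zeta$. Each piece is connected, as $T(r+1)$ is a summand of $V\otimes T(r)$. It has as many indecomposable objects as $\cP'$, namely $p^{n-2}(p-1)$.
\end{proof}

For $n=1$, there are $\ell-1$ blocks, each equivalent to $\mathrm{Vec}$. Part (9) follows by induction, since the sizes $1,\,p-1,\,p(p-1),\dots$ are distinct, apart from the first two when $p=2$.

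\subsection{Serre Subcategories}

\begin{Lemma}\label{lem:test}
Let $n\geq2$. Let $\cC\subset\cV$ be a full subcategory, closed under subquotients and under tensoring with $\cE$, that contains none of $\bT_1,\dots,\bT_{\ell-1}$. If $\cC\not\subset\cE$, then $\cC$ contains a quotient of $\bP_0$ of length at least two, and either $\ell=2$ or $m=2\ell$.
\end{Lemma}

\begin{proof}
Take $X\in\cC$ outside $\cE$. It is a sum of images of maps $\bP_j\otimes Z\to X$ with $Z\in\cE$. Each such map factors through $Y\otimes Z$, where $Y\in\cC$ is the image of the adjoint map $\bP_j\to X\otimes Z^*$. So one of these objects $Y$ is not in $\cE$. Its top $\bT_j$ lies in $\cC$, so $j=0$ and $Y$ has length at least two. If $m\neq2\ell$, then $Y$ has the subquotient $\bT_{\ell-2}\otimes\bU$. Hence $\cC$ contains $\bT_{\ell-2}\subset\bT_{\ell-2}\otimes\bU\otimes\bU$, which forces $\ell=2$.
\end{proof}

Part (11) is this lemma, applied to the category of objects whose composition factors all lie in $\cE$.

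\subsection{The Symmetric Center}

\begin{Proposition}\label{prop:centralizer}
Let $\zeta\neq\pm1$ and $\ell>2$. None of the objects $\bT_j$ in \eqref{eq:T2} centralizes $\bV\otimes\bV$. The centralizer of $\cV^+$ in $\cV$ is $\langle G\rangle$ if $n=1$, and it is $\cE$ if $n\geq2$ and $m\neq2\ell$.
\end{Proposition}

\begin{proof}
If $\bT_j$ centralizes $\bT_2$, then the twist of $\bT_j\otimes\bT_2$ is the scalar $\theta_{\bT_j}\theta_{\bT_2}$. By \eqref{eq:T2}, this gives $\zeta^4=\theta_{\bT_2}=1$, contrary to our hypotheses. The second claim follows from proposition \ref{prop:G} for $n=1$, and from \eqref{eq:double} and lemma \ref{lem:test} for $n\geq2$.
\end{proof}

\begin{Theorem}\label{thm:center}
For $\zeta\neq\pm1$ and $n\geq2$, the symmetric center of $\cV$ is $\cE$ if $N$ is odd, and $\cE^+$ if $N$ is even.
\end{Theorem}

\begin{proof}
In view of \eqref{eq:double}, we only have to show that the center lies in $\cE$. Proposition \ref{prop:centralizer} does this unless $\ell=2$ or $m=2\ell$.

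Let $\ell=2$, so that $N=4$ and $p>2$. Let $\cC$ consist of the objects $X_+\oplus X_-$ with $\beta^2_{X_{\pm},\bV}=\pm1$. It contains the center and is closed under tensoring with $\cE$. It is closed under subquotients, since $X_+$ and $X_-$ share no composition factor. It does not contain $\bV$, since $\beta^2_{\bV,\bV}$ acts on $\one\subset\bV\otimes\bV$ by $\theta_{\bV}^{-2}=\zeta^{-3}\neq\pm1$. A quotient of $\bP_0$ of length at least two is indecomposable, and its factors $\one$ and $\bU$ have opposite signs by \eqref{eq:double}. So it is not in $\cC$ either, and $\cC\subset\cE$ by lemma \ref{lem:test}.

Let $m=2\ell$, so that $p=2$ and $\ell>2$ is odd. Now $\bT_{\ell-1}$ is projective, and for $j\leq\ell-2$ the projective cover of $\bT_j$ is $\bP_j$, of length two. Comparing lengths, we get
\begin{equation}\label{eq:boundary}
\bP_0\otimes\bT_{\ell-1}\cong\bT_{\ell-1}^{\oplus2},\qquad\bP_0\otimes\bT_j\cong\bP_j\quad(j\leq\ell-2).
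\end{equation}
If the center is not contained in $\cE$, then it contains $\bP_0$, by lemma \ref{lem:test} and proposition \ref{prop:centralizer}. The first isomorphism then gives $\theta_{\bP_0}=1$. By the second, $\bP_{\ell-2}=\bV\otimes\bT_{\ell-1}$ has scalar twist, so $\beta^2_{\bT_{\ell-1},\bV}$ is a scalar. Then $\beta^2_{\bT_{\ell-1},\bV\otimes\bV}$ is a scalar too, and it is $1$ because $\one\subset\bV\otimes\bV$. This contradicts proposition \ref{prop:centralizer}.
\end{proof}

This proves (12).

\subsection{The Grothendieck Ring of the Stable Category}

Let $n\geq2$. By unitriangularity, the characters of the $T(i)$ with $i\geq m'-1$ have the same span as those of the $S\otimes V^{\otimes r}$. So the ring in question is $\mathbb{Z}[x]/(Q_m/Q_{m'},Q_{m'})$. In $\mathbb{Z}[t^{\pm1}]$, we have $t^{2m'}\equiv1$ modulo $Q_{m'}$, whence
$$Q_m/Q_{m'}=\sum_{i=0}^{p-1}t^{m'(p-1-2i)}\equiv p\,t^{m'(p-1)}.$$
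As $\mathbb{Z}[t^{\pm1}]$ is free over $\mathbb{Z}[x]$, the ring is $\mathbb{F}_p[x]/(Q_{m'})$. Modulo $p$,
$$Q_{m'}=\frac{(t^{\ell}-t^{-\ell})^{p^{n-2}}}{t-t^{-1}}=Q_{\ell}^{\,p^{n-2}}\,(t-t^{-1})^{p^{n-2}-1}.$$
The last factor is $((x-2)(x+2))^{(p^{n-2}-1)/2}$ if $p>2$, and $x^{2^{n-2}-1}$ if $p=2$. For $\zeta\neq\pm1$, it is coprime to $Q_{\ell}$, since $Q_{\ell}(\pm2)=\pm\ell\neq0$. The Chinese remainder theorem now gives (10).

\subsection{Incompressibility}

Let $\Phi:\cV\to\cD$ be a tensor functor to a finite tensor category. We use the same symbol for an object of $\cV$ and for its image, and we put $\delta=d(\bV)<2$. Call two simple objects $W$, $Y$ of $\cD$ \emph{adjacent} if $Y$ is a subobject or a quotient of $\bV\otimes W$. This relation is symmetric, because $\bV$ is self-dual. It therefore implies
\begin{equation}\label{eq:half}
d(Y)\geq d(W)/\delta>d(W)/2.
\end{equation}
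The next lemma is a non-semisimple variant of the usual analysis of graphs of norm less than two \cite{GHJ,HPR}.

\begin{Lemma}\label{lem:descent}
Let $W$ and $Y$ be adjacent, with $d(W)<d(Y)$. Then there are $Z\in\cD$ and $1\leq k\leq\ell-1$ such that $\bT_i\otimes Z$ is simple for $0\leq i\leq k$, with $W\cong\bT_{k-1}\otimes Z$ and $Y\cong\bT_k\otimes Z$.
\end{Lemma}

\begin{proof}
The composition factors of $\bV\otimes W$ other than $Y$ have total dimension less than $d(W)$. By \eqref{eq:half}, at most one of them, counted with multiplicity, is adjacent to $W$.

We use induction on $d(W)$. Say that $Y$ is a subobject of $\bV\otimes W$, the other case being dual. If $Y=\bV\otimes W$, take $Z=W$ and $k=1$. Otherwise, let $W'$ be a simple quotient of $(\bV\otimes W)/Y$. It is adjacent to $W$, and $d(W')<d(W)$. By induction, $W'=\bT_{k-2}\otimes Z$ and $W=\bT_{k-1}\otimes Z$ for some $2\leq k\leq\ell$.

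If $k=\ell$, then $W'$ occurs twice in $\bV\otimes W=\bP_{\ell-2}\otimes Z$, which is impossible. So $\bV\otimes W=W'\oplus(\bT_k\otimes Z)$, and $Y\subset\bT_k\otimes Z$. Equality holds, since a simple quotient of $(\bT_k\otimes Z)/Y$ would be a second factor adjacent to $W$.
\end{proof}

\begin{Lemma}\label{lem:criterion}
Let $n\geq2$, and let $\Phi$ be full on $\cE$. Suppose that, in $\cD$, every morphism from $\bP_j$ to an object of $\cE$ vanishes if $j\geq1$, and factors through $\bP_0\to\one$ if $j=0$. Then $\Phi$ is full.
\end{Lemma}

\begin{proof}
All these morphisms come from $\cV$. By rigidity and corollary \ref{cor:Steinberg}, so does every morphism $P\to\one$ with $P\in\cV$ projective. By rigidity again, so does every morphism $P\to X$ with $X\in\cV$. We conclude by taking projective presentations.
\end{proof}

\begin{Theorem}\label{thm:odd}
If $m$ is odd, then the tensor category $\cV^+$ is incompressible.
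\end{Theorem}

\begin{proof}
Take a tensor functor $\cV^+\to\cD^+$, where we may assume $\cD^+$ finite. By proposition \ref{prop:G}, it extends to a $\mathbb{Z}/2$-graded tensor functor $\Phi:\cV\to\cD=\cD^+\boxtimes\langle G\rangle$. We show that $\Phi$ is full.

Firstly, we claim that every non-zero $\bT_j$ remains simple in $\cD$. This holds for $j\leq1$, as $\delta<2$. Suppose that $\bT_0,\dots,\bT_j$ are simple and that $\bT_{j+1}$ has length at least two, with $1\leq j\leq\ell-2$. Put $Y=\bT_j$. Then $\bV\otimes Y=\bT_{j-1}\oplus\bT_{j+1}$ has at least three composition factors adjacent to $Y$. By \eqref{eq:half}, every $W$ adjacent to $Y$ satisfies $d(W)<d(Y)$.

For each such $W$, lemma \ref{lem:descent} gives $W=\bT_{k-1}\otimes Z$ and $Y=\bT_k\otimes Z$. Here $k\neq\ell-1$, since $d(\bT_{\ell-1})$ is either zero or greater than $d(\bT_j)$. So $W$ is a direct summand of $\bV\otimes Y$. Moreover, $\Hom(W,\bV\otimes Y)=\Hom(\bV\otimes W,Y)$ is one-dimensional, as $\delta d(W)<2d(Y)$. Thus every simple subobject of $\bV\otimes Y$ splits off, and $\bV\otimes Y$ is a direct sum of at least three distinct simple objects.

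Consider the simple objects $\bT_i\otimes Z$ with $0\leq i\leq k$, for all these $W$. Tensoring with $\bV$ sends each of them to a direct sum of such objects. The multiplicities are symmetric, and so define a connected graph. It has no loops because $\bV$ is odd, and it branches at $Y$. The function $d$ is a positive eigenvector with eigenvalue $2\cos(\pi/m)$. A connected loopless graph of norm less than two is a Dynkin diagram of type $A$, $D$ or $E$, and its norm is $2\cos(\pi/h)$, where $h$ is its Coxeter number \cite[Section 1.4]{GHJ}. Our graph is thus of type $D$ or $E$ with $h=m$. These Coxeter numbers are even, so the claim is proven.

If $n=1$, the objects $\bT_j$ are distinguished in $\cD$ by dimension and parity. As $\cV$ is semisimple, $\Phi$ is full. Now let $n\geq2$, so that $p$ and $\ell$ are odd. By induction, $\Phi$ is full on $\cE=\cE^+\boxtimes\langle G\rangle$.

Secondly, $\bT_j$ does not lie in $\Phi(\cE)$ for $j\geq1$. Otherwise $\bT_2$ would, by \eqref{eq:T2}. But $d(\bT_2)=1+2\cos(2\pi/m)$ has degree $\varphi(m)/2$ over $\mathbb{Q}$, whereas the dimensions in $\cE$ lie in a field of the smaller degree $\varphi(p^{n-1})/2$.

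Thirdly, $\Hom_{\cD}(\bP_{\ell-2},\bU)=\Hom_{\cD}(\bT_{\ell-1},\bV\otimes\bU)$ is zero. Indeed, we have
$$d(\bV\otimes\bU)<\delta^2=1+d(\bT_2)\leq1+d(\bT_{\ell-1}),$$
so a non-zero map $\bT_{\ell-1}\to\bV\otimes\bU$ would be invertible. Now $\one$ is a summand of $(\bV\otimes\bU)^{\otimes2}$, because $\dim(\bV\otimes\bU)\neq0$ in $\cV$. It is not a summand of $\bT_{\ell-1}^{\otimes2}$ in $\cD$: by simplicity, the only available maps are multiples of $\mathrm{coev}$ and $\mathrm{ev}$, whose composite is $\dim(\bT_{\ell-1})=0$.

Finally, call an object of $\cD$ \emph{null} if it has no non-zero map to an object of $\cE$. Null objects are closed under quotients, extensions and tensoring with $\cE$. By the second step, $\bT_j$ is null for $j\geq1$. Hence $\bP_j$ is null for $1\leq j\leq\ell-3$ and for $j=\ell-1$. A non-zero quotient of $\bP_{\ell-2}$ lying in $\cE$ could only be $\bU$, so $\bP_{\ell-2}$ is null by the third step. The kernel of $\bP_0\to\one$ is a quotient of $\bP_{\ell-2}\otimes\bU$ via $F(\alpha_0)$; note that the source of $\alpha_0$ lies in $\cA$, as $2\ell<m$. This kernel is therefore null, and lemma \ref{lem:criterion} applies.
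\end{proof}

The same lemmas recover \cite[Theorem 4.4]{BE}.

\begin{Proposition}\label{prop:two}
If $p=2$ and $\zeta=1$, then the tensor category $\cV$ is incompressible.
\end{Proposition}

\begin{proof}
We may assume that $n\geq2$ and, by induction, that $\Phi:\cV\to\cD$ is full on $\cE$. The object $\bP_1=\bV$ is simple in $\cD$, and is not in $\cE$ because $\delta\notin\mathbb{Q}(\cos(\pi/2^{n-1}))$. It follows that $\Hom_{\cD}(\bP_0,\one)$ is one-dimensional, where $\bP_0=\bV\otimes\bV$. By lemma \ref{lem:criterion}, it suffices to show that a non-zero quotient $Y\in\cE$ of $\bP_0$ in $\cD$ is $\one$. This is clear for $n=2$, where $\cE=\mathrm{Vec}$.

Let $n\geq3$ and $Y\neq\one$. If $\bU$ occurs in $Y$, then it is a summand of $Y$, as $\cE$ is graded. If it does not, then it is the kernel of $\bP_0\to Y$. Either way, $\bU$ is adjacent to $\bV$. Since $d(\bU)<\delta$ and $\ell=2$, lemma \ref{lem:descent} gives $\bV\cong\bV\otimes\bU$. This is absurd, as $d(\bU)>1$.
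\end{proof}

The following theorem completes the proof of (5).

\begin{Theorem}\label{thm:braided}
The braided category $\cV$ is compressible if and only if $m$ is odd and $\sigma^{1/2}=-1$. For $p>2$ and $\ell\not\equiv2\bmod4$, the braided category $\cV^+$ is incompressible. For $p=2$, it is compressible if and only if $n=2$ and $\zeta\neq1$.
\end{Theorem}

\begin{proof}
Let $m$ be odd. By theorem \ref{thm:odd}, any braided tensor functor $\Phi$ out of $\cV=\cV^+\boxtimes\langle G\rangle$ is full on $\cV^+$. If it is not full, then there is a non-zero map $\Phi(X)\to\Phi(G)$ with $X\in\cV^+$. The invertible object $\Phi(G)$ then lies in $\Phi(\cV^+)$, so it is trivial, and $-\sigma^{1/2}=\beta_{G,G}=1$. Conversely, if $\beta_{G,G}=1$, then $\langle G\rangle$ has a braided tensor functor to $\mathrm{Vec}$, and the resulting functor $\cV\to\cV^+$ is not full.

Let $m$ be even and $p>2$, so that $\ell$ is even and $N=2\ell$. We may assume that $m>2$. The center of $\cV$ is $\cE^+$ if $n\geq2$, and is trivial if $n=1$, by propositions \ref{prop:G} and \ref{prop:centralizer}. If $4\mid\ell$, then $\sigma^{1/2}=1$, and the center of $\cV^+$ is $\cE$ if $n\geq2$, and $\langle G\rangle=\mathrm{sVec}$ if $n=1$. All these centers are incompressible, by the previous paragraph, so lemma \ref{lem:center} applies.

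Let $m$ be even and $p=2$. For $\zeta=1$, proposition \ref{prop:two} covers $\cV$, and the result of \cite{CEO} recalled in section \ref{sub:tensor} then covers $\cV^+$. For $\zeta\neq1$, the center of $\cV$ is $\cE$, and for $n\geq3$ the center of $\cV^+$ is $\cE\cap\cV^+=\cE^+$. Again lemma \ref{lem:center} applies.

It remains to compress $\cV^+$ when $p=n=2$ and $\zeta\neq1$. Let $\cC$ be the tensor subcategory of objects whose composition factors are trivial, that is, of sums of $\one$ and $\bP_0$. The functor $X\mapsto\Hom(\bT_{\ell-1},X\otimes\bT_{\ell-1})$ is a tensor functor $\cC\to\mathrm{Vec}$, by \eqref{eq:boundary}. So $\cC$ is the category of modules over a two-dimensional Hopf algebra $H$. Also by \eqref{eq:boundary}, we have $\End(\bP_0\otimes\bV)=\End(\bP_0)$. Hence $\beta^2_{X,\bV}=g_X\otimes1$ for a monoidal automorphism $g$ of the identity of $\cC$, and $g\neq1$ by theorem \ref{thm:center}.

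Thus $H=\kk[\mathbb{Z}/2]$ with generator $g$. As $g^2=1$, the category $\cC$ centralizes $\cV^+$. Its braiding is the standard one, since the only Hopf map from the semisimple algebra $H^*$ to the local algebra $H$ is trivial. So the center of $\cV^+$ contains $\mathrm{Rep}(\mathbb{Z}/2)$. De-equivariantization gives a braided tensor functor that sends $\bP_0$ to $\one\oplus\one$, and is therefore not full.
\end{proof}

\end{document}
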